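\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{stat}{Statement}
\newtheorem{lemma}{Lemma}
\newdefinition{defi}{Definition}
\newdefinition{remark}{Remark}
\biboptions{sort,compress}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{frontmatter}

\title{Matching upper and lower estimates for sparse trigonometric
approximation of mixed smoothness classes in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the best $m$-term trigonometric approximation in the
uniform norm for the Sobolev classes $\bW^r_p$ and the Nikol'skii classes
$\bH^r_p$ of mixed smoothness on $\T^d$, for all $d\geq2$, $1\leq p\leq\infty$
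and $r>\max\{\frac1p,\frac12\}$. The previously known upper and lower bounds
differ by the factor $(\ln m)^{1/2}$. We prove that this factor is necessary
for $p\geq2$ and that it can be removed for $p<2$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

Let $\T^d=\mathbb{R}^d/\Z^d$, $d\geq2$, be the torus. A continuous function
$f$ on $\T^d$ is to be approximated by a sum of at most $m$ exponentials, whose
frequencies and coefficients may both depend on $f$. The smallest possible
error in the uniform norm is
\begin{equation*}
\sigma_m(f):=\inf\Big\{\Big\|f-\sum_{k\in S}c_ke^{2\pi ik\cdot x}\Big\|_\infty:
\ S\subset\Z^d,\ \#S\leq m,\ c_k\in\mathbb{C}\Big\},
\end{equation*}
and for a class $\mathbf{F}$ we put
$\sigma_m(\mathbf{F}):=\sup_{f\in\mathbf{F}}\sigma_m(f)$. We are concerned
with the classes $\bW^r_p$ of functions with bounded mixed derivative and
$\bH^r_p$ of functions with bounded mixed difference. Finding the order of
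$\sigma_m(\bW^r_p)$ is Outstanding Open Problem~1.7 in the book of D\~ung,
Temlyakov and Ullrich \cite{DTU}; see also \cite{TU}. The same quantity
controls the error of nonlinear sampling recovery \cite{JUV}. We solve the
problem for $r>\max\{\frac1p,\frac12\}$.

Section~\ref{prelim} contains the definitions of the classes and the standard
facts about trigonometric and Gaussian polynomials which are needed later.

Section~\ref{small} deals with $p<2$ and $r>\frac1p$. There we prove
\begin{equation}\label{introA}
\sigma_m(\bW^r_p)\asymp
\begin{cases}
m^{-r+\frac12}(\ln m)^{(d-1)r},&p=1,\\
m^{-r+\frac1p-\frac12}(\ln m)^{(d-1)(r-\frac2p+1)},&1<p<2,
\end{cases}
\end{equation}
together with the corresponding result for $\bH^r_p$. The notation $A\ll B$
stands for $A\leq CB$, where $C$ depends only on fixed parameters such as
$d,p,r$, and $A\asymp B$ stands for $A\ll B\ll A$.

For isotropic classes the order of $\sigma_m$ was found by DeVore and
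Temlyakov \cite{DT}. For mixed smoothness and errors measured in $L_q$,
$2\leq q<\infty$, the orders are known from the work of Belinskii, Kashin,
Romanyuk and Temlyakov; see \cite{KT,Rom,Tem15} and \cite[Chapter~7]{DTU}. In
the uniform norm the known lower bounds are those for $L_2$, while the known
upper bounds are larger by $(\ln m)^{1/2}$ (see \cite{Tem15,DTU}). The new part
of \eqref{introA} is therefore the upper estimate.

In Section~\ref{large} we turn to $2\leq p\leq\infty$ and $r>\frac12$, where
the answer is the opposite one:
\begin{equation}\label{introB}
\sigma_m(\bW^r_p)\asymp m^{-r}(\ln m)^{(d-1)r+\frac12}.
\end{equation}
Again there is a companion result for $\bH^r_p$, and now the lower estimate is
new. The closest earlier results concern entropy numbers and Kolmogorov widths.
They go back to Talagrand \cite{Tal} and Temlyakov \cite{Tem95} for $d=2$, and
were recently obtained in all dimensions by Bilyk, Neumayer and Ullrich
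\cite{BNU}; see also \cite{MT}. The entropy numbers have the order
\eqref{introB}. However, naming $m$ free frequencies takes about $m\ln m$ bits,
so the usual passage from entropy to $\sigma_m$ loses a factor $(\ln m)^r$.
This is more than the factor in question.

Section~\ref{plane} completes the proof of \eqref{introB} for $d=2$, which is
the hardest case for our method. The range of small smoothness, $p>2$ and
$\frac1p<r\leq\frac12$, is not settled in this paper (see Remark~\ref{rem}).

Part of our motivation is the treatment of a limiting Sobolev space on the
sphere by Grabner and Stepanyuk \cite[Lemmas~1--3]{GS}. On the diagonal, their
positive definite kernel collects comparable contributions from logarithmically
many scales. Off the diagonal, Abel summation and the separation of the nodes
make it negligible. This produces a factor $\sqrt{\ln N}$ which test functions
of a single scale do not detect. Our arguments have parallels with
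this in both directions. For $p\geq2$ we take a kernel of this type as a
covariance, and the contrast between its diagonal and off-diagonal values yields
the factor $\sqrt{\ln m}$. For $p<2$ we localise the errors of the individual
scales by Abel summation and move them to separated places, so that they cannot
add up.

\section{Preliminaries}
\label{prelim}

\subsection{Notation and dyadic blocks}

We write $e(t):=e^{2\pi it}$ and $t_\pm:=\max\{\pm t,0\}$, and $\|t\|$ is the
distance from $t$ to $\Z$. The $\ell_q$-norm of the sequence of Fourier
coefficients of $f$ is $\|\hat f\|_q$. The index of $\sigma_\mu$ may be any
positive real number, and we freely use
$\sigma_{\mu+\mu'}(f+g)\leq\sigma_\mu(f)+\sigma_{\mu'}(g)$.

For $s\in\mathbb{N}_0^d$ let $|s|:=s_1+\dots+s_d$ and
\begin{gather*}
\rho(s):=\{k\in\Z^d:\lfloor2^{s_i-1}\rfloor\leq|k_i|<2^{s_i},\ i=1,\ldots,d\},\\
\delta_sf(x):=\sum_{k\in\rho(s)}\hat f(k)e(k\cdot x),\qquad
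f^{[n]}:=\sum_{|s|=n}\delta_sf.
\end{gather*}
The block $\rho(s)$ has $2^{|s|}$ elements. The union of the blocks with
$|s|=n$ is called the $n$-th layer.

For $|s|=n$ put $N_i:=2^{s_i+1}$ and $N:=N_1\cdots N_d=2^{n+d}$, and define
\begin{equation*}
G_s:=\prod_{i=1}^d(N_i^{-1}\Z/\Z),\qquad
\mathcal{D}_s(x):=\frac1N\sum_{-N_i/2\leq k_i<N_i/2}e(k\cdot x).
\end{equation*}
Trigonometric interpolation and the Marcinkiewicz inequality give, for
$1<q<\infty$,
\begin{equation}\label{marc}
\delta_sf=\sum_{y\in G_s}\delta_sf(y)\mathcal{D}_s(\cdot-y),\qquad
\sum_{y\in G_s}|\delta_sf(y)|^q\ll2^n\|\delta_sf\|_q^q.
\end{equation}

The factor $(\ln m)^{1/2}$ in the earlier upper bounds comes from the following
estimate (see \cite{DT,Bel} and \cite[Theorem~2.6]{Tem15}; for $\mu<1$ it is
trivial).

\begin{stat}\label{statA}
If $f$ is a trigonometric polynomial of degree at most $2^n$ in each variable,
$n\geq1$, then $\sigma_\mu(f)\ll(n/\mu)^{1/2}\|\hat f\|_1$ for all $\mu>0$.
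\end{stat}

\subsection{The classes $\bW^r_p$ and $\bH^r_p$ and reduction to one layer}

Fix $\alpha\in\mathbb{R}^d$. The class $\bW^r_p$ consists of the convolutions
$B_r*\varphi$ with $\|\varphi\|_p\leq1$, where
\begin{equation*}
B_r(x):=\prod_{i=1}^d\Big(1+2\sum_{k=1}^\infty
k^{-r}\cos\Big(2\pi kx_i-\frac{\alpha_i\pi}2\Big)\Big).
\end{equation*}
The class $\bH^r_p$ consists of the sums $\sum_{s\in\mathbb{N}_0^d}t_s$, where
$t_s$ is a trigonometric polynomial of degree at most $2^{s_i+1}$ in $x_i$ and
$\|t_s\|_p\leq2^{-r|s|}$. Up to constant multiples this is the class defined by
mixed differences, and $\bW^r_p\subset C\bH^r_p$. For these facts and the next
three estimates see \cite[Chapters~2 and~3]{DTU} and \cite{TemBook}.

Let $r>\frac1p$ and $1<q<\infty$. Nikol'skii's inequality gives
\begin{equation}\label{embH}
2^{|s|(r-\frac1p+\frac1q)}\|\delta_sf\|_q\ll1,\qquad f\in\bH^r_p,\quad p\leq q.
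\end{equation}
For the Sobolev classes one has the stronger inequality of Temlyakov
\begin{equation}\label{embW}
\sum_s\Big(2^{|s|(r-\frac1p+\frac1q)}\|\delta_sf\|_q\Big)^p\ll1,\qquad
f\in\bW^r_p,\quad1<p<q,
\end{equation}
which for $p=q=2$ holds by Parseval's identity. Conversely, by the
Littlewood--Paley theorem, for $1<p<\infty$ and $p_*:=\min\{p,2\}$,
\begin{equation}\label{LP}
\sum_s\big(2^{r|s|}\|\delta_sf\|_p\big)^{p_*}\leq1
\quad\Longrightarrow\quad f\in C\bW^r_p.
\end{equation}
For $r>\max\{\frac1p,\frac12\}$ the functions in both classes have absolutely
convergent Fourier series.

\begin{lemma}\label{lemSum}
Let $a>0$, $b\geq0$, and let $\mathbf{F}$ be a class of functions with
absolutely convergent Fourier series. Assume that for each $\varepsilon>0$
\begin{equation*}
\sigma_\mu(f^{[n]})\ll2^{-an}n^b\mu^{-\frac12}
\big(1+2^nn^{d-1}/\mu\big)^\varepsilon,\qquad f\in\mathbf{F},\ n\geq1,\ \mu>0.
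\end{equation*}
Then $\sigma_m(\mathbf{F})\ll m^{-a-\frac12}(\ln m)^{(d-1)a+b}$ as
$m\to\infty$.
\end{lemma}

\begin{proof}
Take the largest $n_0$ for which the layers $n\leq n_0$ contain at most $m/2$
frequencies, so that $m\asymp2^{n_0}n_0^{d-1}$. Keep these layers, and spend
$m/(4i^2)$ terms on the layer $n_0+i$, $i\geq1$. With $\varepsilon=a/2$ the
errors add up to $\ll2^{-an_0}n_0^bm^{-1/2}$.
\end{proof}

\subsection{Gaussian polynomials}\label{gauss}

Let $\Z^d_*$ be the set of nonzero $k\in\Z^d$ whose first nonzero coordinate is
positive. For a finite set $S\subset\Z^d_*$ and $\lambda>0$ we consider
\begin{equation}\label{field}
h(x):=\sqrt\lambda\sum_{k\in S}
\big(\gamma_k\cos2\pi k\cdot x+\gamma_k'\sin2\pi k\cdot x\big),
\end{equation}
where $\gamma_k,\gamma_k'$ are independent standard normal variables. Then
$\Ex h(x)h(y)=\cK(x-y)$ with the positive definite kernel
$\cK(x):=\lambda\sum_{k\in S}\cos2\pi k\cdot x$.

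The Wick powers ${:}h^q{:}$ are the polynomials in $h$ of degree $q$ defined by
$\exp(th-t^2\cK(0)/2)=\sum_qt^q\,{:}h^q{:}/q!$. In particular,
\begin{equation}\label{wick}
\exp\big(h-\tfrac12\cK(0)\big)=1+h+R,\qquad
R:=\sum_{q=2}^\infty\frac{{:}h^q{:}}{q!},
\end{equation}
and for each realisation the series converges uniformly on $\T^d$. The
left-hand side is positive and has expectation $1$. Wick powers of different
degrees are uncorrelated, and ${:}h^q{:}/q!$ has the covariance kernel
$\cK^q/q!$ (see \cite[Chapter~3]{Jan}).

A real or complex polynomial $Y$ of degree at most $q$ in Gaussian variables
satisfies $\Ex|Y|^4\leq9^q(\Ex|Y|^2)^2$ (hypercontractivity, see
\cite[Chapter~5]{Jan}). Let $X$ be a real trigonometric polynomial whose
coefficients are of this form, and let $\Ex X(x)X(y)=\Phi(x-y)$. Then
$\Ex|\hat X(k)|^2=\hat\Phi(k)$, and summation over $k$ gives
\begin{equation}\label{hyper}
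\Ex\|\hat X\|_4\leq\Big(9^q\sum_k\hat\Phi(k)^2\Big)^{\frac14}
=3^{\frac q2}\|\Phi\|_2^{\frac12}.
\end{equation}

\section{Upper and lower bounds for $1\leq p<2$}
\label{small}

\begin{defi}
Let $J$ and $K$ be powers of two, $1\leq J\leq(n+1)^{d-1}$, $K\geq1$. A
$(J,K)$-sum of level $n$ is a function
\begin{equation*}
F=\sum_{s\in\mathcal{S}}F_s,\qquad
F_s=\sum_{y\in Y_s}c_{s,y}\mathcal{D}_s(\cdot-y),
\end{equation*}
where $\mathcal{S}$ consists of at most $J$ indices with $|s|=n$, each
$Y_s\subset G_s$ has at most $K$ points, and $|c_{s,y}|\leq1$.
\end{defi}

The Cauchy--Schwarz inequality and the discrete Parseval identity show that
\begin{equation}\label{Anorm}
\|\hat F\|_1\leq JK^{\frac12}.
\end{equation}

\begin{thm}\label{thm1}
Let $d\geq2$, $1\leq p<2$ and $r>\frac1p$. Then
\begin{align*}
\sigma_m(\bH^r_p)&\asymp m^{-r+\frac1p-\frac12}(\ln m)^{(d-1)(r-\frac1p+1)},\\
\sigma_m(\bW^r_p)&\asymp m^{-r+\frac1p-\frac12}(\ln m)^{(d-1)(r-\frac2p+1)}
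\quad\text{if }p>1,
\end{align*}
and $\sigma_m(\bW^r_1)\asymp m^{-r+\frac12}(\ln m)^{(d-1)r}$.
\end{thm}

We shall thin out the spectrum of a $(J,K)$-sum by multipliers
$\varphi(\tau k_1+\theta)$, where $\varphi$ is a narrow periodic bump. The
phases $\theta$ control the size of the error and the shifts $\tau$ control its
location, as in noise shaping for quantised signals. The argument is divided
into four lemmas.

\begin{lemma}\label{lemPhase}
Let $B\geq2$ and $\#\Omega\leq M$. Let $\mathcal{V}\subset\mathbb{C}^\Omega$
consist of at most $BM$ vectors $v$ with $\|v\|_2\leq1$ and
$\|v\|_\infty\leq BM^{-1/2}$. Then there are $\theta_\omega\in\T$,
$\omega\in\Omega$, such that
\begin{equation*}
\Big|\sum_{\omega\in\Omega}e(j\theta_\omega)v_\omega\Big|\ll\ln^2(B|j|)
\qquad\text{for all }v\in\mathcal{V},\ j\in\Z\setminus\{0\}.
\end{equation*}
\end{lemma}

\begin{lemma}\label{lemShift}
Let $I,T,P,W$ be positive integers with $W\geq ITP$ and $W\geq T^2P$. Let
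$Z_1,\ldots,Z_I\subset W^{-1}\Z/\Z$ have at most $T$ points each. Then there
are $\tau_1,\ldots,\tau_I\in\T$ such that
\begin{equation}\label{shiftA}
\#\{1\leq j\leq2W:\|j\tau_i\|\leq1/P\}\leq40W/P,\qquad i=1,\ldots,I,
\end{equation}
and for all $x\in\T$
\begin{equation}\label{shiftB}
\sum_{i=1}^I\sum_{z\in Z_i}\sum_{j\neq0}\Big(1+\frac{|j|}P\Big)^{-8}
\big(1+W\|x+j\tau_i-z\|\big)^{-8}\ll\ln(2TP).
\end{equation}
\end{lemma}

\begin{lemma}\label{lemJK}
Let $\varepsilon>0$ be fixed. Every $(J,K)$-sum $F$ of level $n\geq1$ satisfies
\begin{equation*}
\sigma_\mu(F)\ll JK^{\frac12}\mu^{-\frac12}(K+JN/\mu)^\varepsilon,
\qquad\mu>0.
\end{equation*}
\end{lemma}

\begin{lemma}\label{lemLayer}
Let $1<q<2$, $w>1$ and $\varepsilon>0$ be fixed, and put
$a_s:=2^{|s|/q}\|\delta_sf\|_q$. Then for $n\geq1$ and $\mu>0$
\begin{equation*}
\sigma_\mu(f^{[n]})\ll n^{(d-1)(1-\frac1w)}
\Big(\sum_{|s|=n}a_s^w\Big)^{\frac1w}
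\mu^{-\frac12}\big(1+2^nn^{d-1}/\mu\big)^\varepsilon.
\end{equation*}
\end{lemma}

For Lemma~\ref{lemPhase} we need Spencer's partial colouring method \cite{Sp}
in the form due to Lovett and Meka. We quote their main partial colouring lemma
\cite{LM}, with the accuracy parameter sent to zero.

\begin{stat}\label{statLM}
Let $x^0\in[-1,1]^\nu$, and let finitely many $v_i\in\mathbb{R}^\nu$ and
$\lambda_i\geq0$ be given with $\sum_i\exp(-\lambda_i^2/16)\leq\nu/16$. Then
there is $x\in[-1,1]^\nu$ with at least $\nu/2$ coordinates equal to $\pm1$ and
$|(x-x^0)\cdot v_i|\leq\lambda_i\|v_i\|_2$ for all $i$.
\end{stat}

\begin{proof}[Proof of Lemma~\ref{lemPhase}]
Suppose first that for each $v\in\mathcal{V}$ and finitely many $j\neq0$ we are
given vectors $v^{(j)}$ with $|v^{(j)}_\omega|=|v_\omega|$. Starting from
$x^0=0$, apply Statement~\ref{statLM} repeatedly to their real and imaginary
parts, restricted to the coordinates which are not yet $\pm1$. If $\nu$ such
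coordinates remain, the thresholds $4\ln^{1/2}(200Bj^2M/\nu)$ are admissible,
and the restricted vectors have norm at most $\min\{1,B(\nu/M)^{1/2}\}$. Each
step at least halves $\nu$. We end with signs $\eta_\omega$ such that
\begin{equation}\label{signs}
\Big|\sum_\omega\eta_\omega v^{(j)}_\omega\Big|\ll
\sum_{i\geq0}\big(i+\ln(B|j|)\big)^{\frac12}\min\{1,B2^{-i/2}\}\ll\ln^2(B|j|).
\end{equation}

Now let $\theta_\omega=\sum_{i=0}^{b-1}\xi_{\omega,i}2^{-i-1}$ with digits
$\xi_{\omega,i}\in\{0,1\}$. If $j$ is an odd multiple of $2^i$, then
$e(j\theta_\omega)$ equals $(-1)^{\xi_{\omega,i}}$ times a unimodular number
which depends only on the digits with index greater than $i$. Choose the digits
in the order $i=b-1,\ldots,0$, each time by \eqref{signs}. This proves the
assertion for $0<|j|<2^b$ with a constant independent of $b$. Compactness of
$\T^\Omega$ allows us to let $b\to\infty$.
\end{proof}

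\begin{proof}[Proof of Lemma~\ref{lemShift}]
It is enough to prove \eqref{shiftB} for $x\in\Gamma:=W^{-1}\Z/\Z$. For
$R=1,2,4,\ldots$ put
\begin{equation*}
U_{i,R}(x):=\#\{(z,j):z\in Z_i,\ 0<|j|\leq RP,\ \|x+j\tau_i-z\|\leq R/W\},
\end{equation*}
and let $A_{i,R}\subset\Gamma$ be the support of $U_{i,R}$. The sum in
\eqref{shiftB} is $\ll\sum_RR^{-8}\sum_iU_{i,R}(x)$.

We choose the shifts one by one, using the exponential potential familiar from
load balancing. At step $i$ let $\nu_R(x)$ be the number of $i'<i$ with
$x\in A_{i',R}$, and let $\Psi_R:=\sum_{x\in\Gamma}2^{\nu_R(x)}$. We require
\eqref{shiftA} and, for all $R$,
\begin{gather}
\#\{1\leq j\leq2RP:\operatorname{dist}(j\tau_i,Z_i-Z_i)\leq2R/W\}\leq80R^3,
\label{reqA}\\
\sum_{x\in A_{i,R}}2^{\nu_R(x)}\leq40R^3\,\frac{TP}W\,\Psi_R.\label{reqB}
\end{gather}
If $\tau_i$ is uniformly distributed, the left-hand sides of \eqref{shiftA},
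\eqref{reqA} and \eqref{reqB} have expectations at most $4W/P$, $8R^2$ and
$4R^2TP\Psi_R/W$. By Markov's inequality some requirement fails with
probability at most $\frac1{10}+\sum_R\frac2{10R}=\frac12$. So a suitable
$\tau_i$ exists.

By \eqref{reqA}, at most $1+80R^3$ values of $j$ contribute to $U_{i,R}(x)$,
each with at most $2R+1$ points $z$. Hence $U_{i,R}\ll R^4$. By \eqref{reqB},
one step multiplies $\Psi_R$ by at most $1+40R^3/I$, so that always
$\Psi_R\leq W\exp(40R^3)$. Using \eqref{reqB} again, we see that $\nu_R(x)$ can
increase only while $2^{\nu_R(x)}\leq40R^3TP\exp(40R^3)$. Thus each $x$ lies in
$\ll R^3\ln(2TP)$ of the sets $A_{i,R}$. Therefore
$\sum_iU_{i,R}\ll R^7\ln(2TP)$, and \eqref{shiftB} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemJK}]
Put $X:=K+JN/\mu$. We may assume $\mu<JN$, since $F$ has at most $JN$ terms. By
Statement~\ref{statA} and \eqref{Anorm} we may also assume that $n$ is large
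and $X\leq n^{1/(2\varepsilon)}$. Let $1\leq P\leq n^{1/\varepsilon}$ be a power
of two and $\Lambda:=\ln(2KP)$. We shall prove
\begin{equation}\label{goal}
\sigma_{C\Lambda JN/P}(F)\ll\Lambda^4(JKP/N)^{\frac12}.
\end{equation}
The lemma follows on taking for $P$ the least power of two exceeding
$C'(JN/\mu)\ln(2X)$, with a sufficiently large constant $C'$.

\emph{Step 1: clusters.} After splitting $F$ into $d$ sums and renaming the
variables, we may assume that $N_1\geq2^{n/d}$ for all $s\in\mathcal{S}$.

Fix $s$. For $K'\in\{1,2,4,\ldots,K\}$ call a half-open dyadic interval of
length $K'/(JK^2P)$ full if it contains the first coordinates of at least $K'$
points of $Y_s$. The maximal full intervals are disjoint and account for all
points of $Y_s$. A maximal one with parameter $K'$ accounts for at most $2K'$
points. We split $F$ into $\ll\Lambda$ sums according to $K'$, fix one of them,
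and put
\begin{equation*}
T:=K/K',\qquad W:=JKTP,\qquad M:=N/W.
\end{equation*}
Now each $Y_s$ is a union of at most $T$ clusters. A cluster has at most $2K'$
points, whose first coordinates lie in an interval $[z,z+1/W)$ with
$z\in W^{-1}\Z$. Let $Z_s$ be the set of these $z$. It remains to approximate
such a sum by $\ll JN/P$ terms with error $\ll\Lambda^3(JKP/N)^{1/2}$. Note that
$K$, $P$ and $W$ are bounded by a fixed power of $n$, whereas $N_1$ and $M$ are
exponentially large.

\emph{Step 2: windows.} Fix $\chi\in C^\infty(\mathbb{R})$ supported in
$[-1,1]$ with $\sum_{i\in\Z}\chi(t-i)=1$. By Poisson summation the kernel
$\kappa(t):=\sum_k\chi(k/W)e(kt)$ satisfies
\begin{equation}\label{kappa}
|\kappa(t)|+W^{-1}|\kappa'(t)|\ll W(1+W\|t\|)^{-8}.
\end{equation}
Fix $s$, and let $\Omega$ be the set of $\omega\in\Z^d$ with
$|\omega_1|<N_1/(2W)$ and $-N_i/2\leq\omega_i<N_i/2$ for $i\geq2$. Then
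$\#\Omega\leq M$. With $\tilde x:=(Wx_1,x_2,\ldots,x_d)$ we define
\begin{align*}
F_{s,\omega}(x)&:=\sum_{k=(k_1,\omega_2,\ldots,\omega_d)}
\chi\Big(\frac{k_1}W-\omega_1\Big)\hat F_s(k)e(k\cdot x)\\
&\phantom{:}=\frac1N\sum_{y\in Y_s}c_{s,y}\,\kappa(x_1-y_1)\,
e\big(\omega\cdot(\tilde x-\tilde y)\big).
\end{align*}

Order each cluster by the first coordinate. For an initial segment $Y$ of a
cluster put $b_Y(\omega):=\sum_{y\in Y}c_{s,y}e(-\omega\cdot\tilde y)$. There
are at most $K$ such segments. The points $\tilde y$, $y\in Y$, are distinct
points of the grid of size $(N_1/W)\times N_2\times\dots\times N_d$. Hence
\begin{equation*}
|b_Y(\omega)|\leq2K',\qquad\sum_{\omega\in\Omega}|b_Y(\omega)|^2\leq2K'M.
\end{equation*}
Distribute the elements of $\Omega$ independently and uniformly among $K$
groups $\Omega_1,\ldots,\Omega_K$. By Chebyshev's inequality the estimate
\begin{equation}\label{groups}
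\sum_{\omega\in\Omega_i}|b_Y(\omega)|^2\leq4M/T
\end{equation}
fails for a given pair $(i,Y)$ with probability at most $2K^2/M$. Since
$2K^4<M$, we can fix a partition for which it holds for all pairs.

\emph{Step 3: phases.} The uniform norm of a polynomial with spectrum in
$\Omega$ is comparable to its maximum on a grid of $\ll M$ points $\xi$. For
each $i$ apply Lemma~\ref{lemPhase}, with $B\asymp K$, to the vectors
$\big((T/4M)^{1/2}b_Y(\omega)e(\omega\cdot\xi)\big)_{\omega\in\Omega_i}$. This
is allowed by \eqref{groups} and $K'T^{1/2}\leq K$. We obtain phases with
\begin{equation*}
\sup_{x}\Big|\sum_{\omega\in\Omega_i}e(j\theta_\omega)b_Y(\omega)
e(\omega\cdot\tilde x)\Big|\ll(M/T)^{\frac12}\ln^2(2K|j|)
\end{equation*}
for all $Y$ and $j\neq0$. Abel summation over each cluster, together with
\eqref{kappa} and $(W/N)(M/T)^{1/2}=(JKP/N)^{1/2}$, now gives
\begin{equation}\label{local}
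\Big|\sum_{\omega\in\Omega_i}e(j\theta_\omega)F_{s,\omega}(x)\Big|\ll
\Big(\frac{JKP}N\Big)^{\frac12}\ln^2(2K|j|)
\sum_{z\in Z_s}(1+W\|x_1-z\|)^{-8}.
\end{equation}

\emph{Step 4: the approximant.} Apply Lemma~\ref{lemShift} to the at most $JK$
pairs $(s,i)$, with the set $Z_s$ attached to $(s,i)$, and call the resulting
shifts $\tau_{s,i}$. Fix $\varphi_0\in C^\infty(\mathbb{R})$ with support in
$[-\frac12,\frac12]$ and integral $1$, and let $\varphi$ be the periodisation
of $P\varphi_0(Pt)$. Then $\hat\varphi(0)=1$ and
$|\hat\varphi(j)|\ll(1+|j|/P)^{-9}$. Put
\begin{equation*}
g_s(x):=F_s(x)+\sum_{i=1}^K\sum_{j\neq0}\hat\varphi(j)
\sum_{\omega\in\Omega_i}e(j\theta_\omega)
F_{s,\omega}(x_1+j\tau_{s,i},x_2,\ldots,x_d).
\end{equation*}
As $\ln^2(2K|j|)\ll\Lambda^2(1+|j|/P)$, the estimates \eqref{local} and
\eqref{shiftB} imply
\begin{equation*}
\Big\|\sum_{s\in\mathcal{S}}(g_s-F_s)\Big\|_\infty\ll\Lambda^3(JKP/N)^{\frac12}.
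\end{equation*}

It remains to count the terms of $g_s$. Write $\tau_\omega:=\tau_{s,i}$ for
$\omega\in\Omega_i$. Then
\begin{equation*}
\hat g_s(k)=\hat F_s(k)\bigg(1+\sum_{\omega=(\omega_1,k_2,\ldots,k_d)\in\Omega}
\chi\Big(\frac{k_1}W-\omega_1\Big)
\big(\varphi(\tau_\omega k_1+\theta_\omega)-1\big)\bigg).
\end{equation*}
The spectrum of $F_s$ contains $\ll WN/N_1\leq N/P$ frequencies with
$|k_1|>N_1/2-W$. For its other frequencies the values of $\chi$ in this formula
add up to $1$. So $\hat g_s(k)\neq0$ requires $|k_1-W\omega_1|<W$ and
$\|\tau_\omega k_1+\theta_\omega\|\leq1/(2P)$ for one of the $\omega$ in the
sum. For a given $\omega$, at most $1+40W/P$ integers $k_1$ satisfy these two
conditions, by \eqref{shiftA}. Hence $g_s$ has $\ll MW/P=N/P$ terms. This proves
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLayer}]
Normalise $\sum_{|s|=n}a_s^w=1$, and let $L\asymp n^{d-1}$ be the number of
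blocks in the layer. Rank the blocks by decreasing $a_s$, and rank the points of
each $G_s$ by decreasing $|\delta_sf(y)|$. For powers of two $J\leq L$ and $K$,
collect in $f_{J,K}$ the terms of the expansions \eqref{marc} whose block has
rank in $[J,2J)$ and whose point has rank in $[K,2K)$. By the inequality in
\eqref{marc}, $f_{J,K}$ is $CJ^{-1/w}K^{-1/q}$ times a $(J,K)$-sum.

Put $Z:=KL/J$ and $\eta:=\min\{1-\frac1w,\frac1q-\frac12\}>0$. We may assume
$\varepsilon\leq\eta/4$. Since $\sum_{J,K}Z^{-\eta/2}\ll1$, we can allot
$c\mu Z^{-\eta/2}$ terms to $f_{J,K}$. We have
$J^{1-1/w}K^{1/2-1/q}\leq L^{1-1/w}Z^{-\eta}$, so Lemma~\ref{lemJK} bounds the
error for $f_{J,K}$ by a constant times
\begin{equation*}
L^{1-\frac1w}Z^{-\eta+\frac\eta4+\varepsilon}\mu^{-\frac12}
(1+LN/\mu)^\varepsilon.
\end{equation*}
Summation over $J$ and $K$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
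Fix $q\in(p,2)$. For $\bW^r_p$, $p>1$, use Lemma~\ref{lemLayer} with $w=p$ and
\eqref{embW}. This verifies the hypothesis of Lemma~\ref{lemSum} with
$a=r-\frac1p$ and $b=(d-1)(1-\frac1p)$. For $\bH^r_p$ use $w=2$ and
\eqref{embH}, which gives $a=r-\frac1p$ and $b=d-1$. Since
$\bW^r_1\subset C\bH^r_1$, all upper bounds follow.

The lower bounds are the classical ones in $L_2$. Let $n$ be minimal such that
the $n$-th layer has at least $2m$ elements. If $|\hat f(k)|\gg\eta$ on this
layer, then $\sigma_m(f)\gg\eta m^{1/2}$ by Parseval's identity. In $\bH^r_p$ we
reach $\eta=2^{-n(r+1-1/p)}$ by taking for $t_s$, $|s|=n$, positive multiples
of products of Fej\'er kernels of orders $2^{s_i+1}$. In $\bW^r_p$, $p>1$, we
reach $\eta=2^{-n(r+1-1/p)}n^{-(d-1)/p}$ by a multiple of the Dirichlet kernel
of the layer, in view of \eqref{LP}. In $\bW^r_1$ we reach $\eta=2^{-nr}$ by
convolving $B_r$ with a Fej\'er kernel of high order. It remains to insert
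$2^n\asymp m(\ln m)^{1-d}$.
\end{proof}

\section{Upper and lower bounds for $2\leq p\leq\infty$}
\label{large}

\begin{thm}\label{thm2}
Let $d\geq2$, $2\leq p\leq\infty$ and $r>\frac12$. Then
\begin{equation*}
\sigma_m(\bW^r_p)\asymp m^{-r}(\ln m)^{(d-1)r+\frac12},\qquad
\sigma_m(\bH^r_p)\asymp m^{-r}(\ln m)^{(d-1)(r+\frac12)+\frac12}.
\end{equation*}
\end{thm}

We deduce this from a result on polynomials with random signs. Let $Q$ be the
set of frequencies in the $n$-th layer all of whose coordinates are positive,
let $D:=\#Q\asymp2^nn^{d-1}$, and put
\begin{equation*}
f_a(x):=2\sum_{k\in Q}a_k\cos2\pi k\cdot x,\qquad a\in\{-1,1\}^Q.
\end{equation*}

\begin{thm}\label{thm3}
For every $d\geq2$ there is $\varepsilon>0$ such that, for all large $n$, at
most $2^{3D/4}$ sign vectors $a$ satisfy
\begin{equation}\label{bad}
\sigma_{\varepsilon D}(f_a)<E:=\varepsilon(nD)^{\frac12}.
\end{equation}
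\end{thm}

Theorem~\ref{thm3} is akin to the probabilistic small ball inequality of
\cite{BNU}. The difference is that $\varepsilon D$ arbitrary frequencies may be
added after the signs have been revealed. We test against the exponential
\eqref{wick}, borrowed from Kahane's multiplicative chaos \cite{Kah}. It takes
the place of the Riesz products in \cite{Tem95}.

Let $0<\varepsilon<1$ be small; implied constants will not depend on it. Call
$a$ exceptional if \eqref{bad} holds. For such $a$ choose an approximant with
error less than $E$, and let $g_a$ be the even part of its real part. Then
$u_a:=f_a-g_a$ is real and even, it has at most $5D$ frequencies, and
\begin{equation}\label{ua}
\|u_a\|_\infty\leq E,\qquad\#\{k\in Q:\hat u_a(k)\neq a_k\}\leq\varepsilon D.
\end{equation}

A family of maps $\Omega\to\{-1,0,1\}$ is said to shatter $S\subset\Omega$ if
every vector in $\{-1,1\}^S$ is the restriction of one of its members. Recall
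also that
\begin{equation}\label{binom}
\sum_{i\leq\theta M}\binom{\#\Omega}i\leq(e/\theta)^{\theta M},
\qquad\#\Omega\leq M,\quad0<\theta\leq1.
\end{equation}
The first of the next two lemmas, together with its proof, is the
disambiguation argument of Alon, Hanneke, Holzman and Moran \cite{AHHM}.

\begin{lemma}\label{lemVC}
Let $\#\Omega\leq M$ and $0<\theta\leq1$. Suppose that a family $\mathcal{P}$
of maps $\Omega\to\{-1,0,1\}$ shatters no set of more than $\theta M$ elements.
Then there is a list of at most $\exp(2\theta M\ln^2(e/\theta))$ vectors
$\zeta\in\{-1,1\}^\Omega$ such that each $\pi\in\mathcal{P}$ agrees with one of
them on $\{k:\pi(k)\neq0\}$.
\end{lemma}

\begin{lemma}\label{lemTest}
Let $h$ and $R$ be as in \eqref{field} and \eqref{wick}, let $S'\subset S$ and
$w>0$. Let $\mathcal{V}$ be a finite set of real even trigonometric polynomials
$v$ with $\|v\|_\infty\leq2E$. Suppose that for each $\eta\in\{-1,1\}^{S'}$ some
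$v\in\mathcal{V}$ satisfies $\eta_k\hat v(k)\geq w$ for all $k\in S'$. Then
\begin{equation*}
\lambda^{\frac12}w\,\#S'\ll
E+\Ex\max_{v\in\mathcal{V}}\Big|\int_{\T^d}vR\,\Big|.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemVC}]
For $\mathcal{P}'\subset\mathcal{P}$ let $\operatorname{sh}(\mathcal{P}')$ be
the number of sets shattered by $\mathcal{P}'$. Given $k$, let
$\mathcal{P}'_\pm$ consist of the members with value $\pm1$ at $k$. A set $S$
shattered by one of these two families does not contain $k$. If it is shattered
by both, then $\mathcal{P}'$ shatters $S\cup\{k\}$. Hence
$\operatorname{sh}(\mathcal{P}')\geq\operatorname{sh}(\mathcal{P}'_+)
+\operatorname{sh}(\mathcal{P}'_-)$.

Given $\pi$, run through $\Omega$ in a fixed order, starting with
$\mathcal{P}'=\mathcal{P}$. At $k$ let $\zeta_k$ be the sign for which
$\operatorname{sh}(\mathcal{P}'_\pm)$ is larger, and $+1$ in case of a tie. If
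$\pi(k)=-\zeta_k$, mark $k$ and replace $\mathcal{P}'$ by
$\mathcal{P}'_{-\zeta_k}$. The current family always contains $\pi$, and each
mark at least halves $\operatorname{sh}(\mathcal{P}')$. By \eqref{binom} there
are at most $\theta'M$ marks, where
$\theta':=\min\{1,\theta\log_2(e/\theta)\}\geq\theta$. The marked set
determines $\zeta$, so \eqref{binom} with $\theta'$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemTest}]
Choose $v$ according to the signs of $\gamma_k$, $k\in S'$. It is independent
of the remaining $\gamma_k$. Hence
\begin{equation*}
\Ex\int vh=\lambda^{\frac12}\sum_{k\in S}\Ex\gamma_k\hat v(k)
\geq(2\lambda/\pi)^{\frac12}w\,\#S'.
\end{equation*}
On the other hand, $h=\exp(h-\frac12\cK(0))-1-R$. The first two terms
contribute at most $4E$ to $\Ex\int vh$, because the exponential is positive
with expectation $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3} for $d\geq3$]
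In \eqref{field} take $S=Q$ and $\lambda=\beta^2n/D$, with a small constant
$\beta>0$. On the diagonal the kernel equals $\cK(0)=\beta^2n$. To estimate it
elsewhere, let $2^{-b_i-1}<\|x_i\|\leq2^{-b_i}$ with $b\in\mathbb{N}^d$, and
put $t:=|b|-n$. Summing geometric progressions we get
\begin{equation*}
|\cK(x)|\ll\beta^2n^{2-d}\sum_{|s|=n}2^{-\sum_i(s_i-b_i)_+}.
\end{equation*}
If $\sum_i(s_i-b_i)_+=j$, then $j\geq t_-$ and $|s_i-b_i|\leq j+|t|$ for all
$i$. There are $\ll(1+j+|t|)^{d-1}$ such $s$. Thus
\begin{equation}\label{offdiag}
|\cK(x)|\ll\beta^2n^{2-d}(1+|t|)^{d-1}2^{-t_-}.
\end{equation}
Together with $|\cK|\leq\beta^2n$ this gives $|\cK(x)|\ll\beta^2(1+t_+)$. We
fix $\beta$ so small that $\exp(8|\cK(x)|)\ll2^{t_+/2}$. The points with a
given $t$ form a set of measure $\ll(n+|t|)^{d-1}2^{-n-t}$. So \eqref{offdiag}
yields
\begin{equation*}
\int_{\T^d}\cK^4\exp(8|\cK|)\ll n^{7-3d}2^{-n}
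\sum_{t\in\Z}(1+|t|)^{5d}2^{-|t|/2}\ll\frac{n^{6-2d}}D\leq\frac1D.
\end{equation*}
The last step is where $d\geq3$ is used. For $q\geq2$ we have
$|\cK|^q/q!\leq4^{2-q}\cK^2\exp(4|\cK|)$. Applying \eqref{hyper} to each term
of $R$ and summing, we find $\Ex\|\hat R\|_4\ll D^{-1/4}$. Moreover,
$\|\hat u_a\|_{4/3}\leq(5D)^{1/4}\|u_a\|_2\leq(5D)^{1/4}E$, wherever the
frequencies of $u_a$ lie. By H\"older's inequality
\begin{equation*}
\Ex\max_a\Big|\int u_aR\,\Big|\ll E.
\end{equation*}

For exceptional $a$ and $k\in Q$ let $\pi_a(k):=\hat u_a(k)$ if this number is
$\pm1$, and $\pi_a(k):=0$ otherwise. By Lemma~\ref{lemTest}, a set shattered by
these maps has $\ll E\lambda^{-1/2}\ll\varepsilon D$ elements. By \eqref{ua},
each exceptional $a$ differs in at most $\varepsilon D$ places from a vector in
the list of Lemma~\ref{lemVC}. In view of \eqref{binom}, the number of
exceptional vectors is at most $\exp(C\varepsilon\ln^2(e/\varepsilon)D)$. For
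small $\varepsilon$ this is less than $2^{3D/4}$.
\end{proof}

The case $d=2$ of Theorem~\ref{thm3} is proved in Section~\ref{plane}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
For the known upper bounds it suffices to take $p=2$. By \eqref{embW} and
\eqref{embH}, the coefficients of $f^{[n]}$ have $\ell_1$-norm
$\ll2^{-n(r-1/2)}n^{(d-1)/2}$ for $f\in\bW^r_2$ and $\ll2^{-n(r-1/2)}n^{d-1}$
for $f\in\bH^r_2$. Now apply Statement~\ref{statA} and Lemma~\ref{lemSum}, with
$a=r-\frac12$ and $b=\frac d2$ or $b=d-\frac12$.

For the lower bounds let first $p<\infty$. For large $m$ take the least $n$ with
$\varepsilon D\geq2m$. By Khintchine's inequality, the bound
$\|\delta_sf_a\|_p\leq C2^{n/2}$ holds for at least half of the choices of
signs in the block $s$. So it holds in all blocks for at least
$2^{D-n^{d-1}}>2^{3D/4}$ vectors $a$. By Theorem~\ref{thm3} one of them is not
exceptional. For this $a$ we have, using \eqref{LP},
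\begin{equation*}
c2^{-rn}D^{-\frac12}f_a\in\bW^r_p,\qquad c2^{-rn-\frac n2}f_a\in\bH^r_p,\qquad
\sigma_{2m}(f_a)\geq\varepsilon(nD)^{\frac12}.
\end{equation*}
This gives the lower bounds $2^{-rn}n^{1/2}$ and $2^{-rn}n^{d/2}$, which have
the stated orders.

For $p=\infty$ we use a standard truncation (compare \cite[Section~3]{TU}). Let
$\mathbf{X}$ be $\bW$ or $\bH$, and let $f\in\mathbf{X}^r_4$ be the function
just found. Cutting at height $A$ splits any $\varphi$ with
$\|\varphi\|_4\leq1$ into a part bounded by $A$ and a part of $L_2$-norm at
most $1/A$. For $\bW$ apply this to the function $\varphi$ with
$f=B_r*\varphi$. For $\bH$ apply it to each $2^{rn}\delta_sf$, and then convolve
both parts with the de la Vall\'ee Poussin kernel which reproduces this block.
In either case $f\in CA\mathbf{X}^r_\infty+CA^{-1}\mathbf{X}^r_2$, whence
\begin{equation*}
\sigma_{2m}(f)\leq CA\,\sigma_m(\mathbf{X}^r_\infty)
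+CA^{-1}\sigma_m(\mathbf{X}^r_2).
\end{equation*}
By the upper bound for $p=2$, the last term is at most half of the left-hand
side if $A$ is a large constant. The lower bound for $p=\infty$ follows.
\end{proof}

\begin{remark}\label{rem}
For $2<p<\infty$ the proof of the lower bounds works for all $r>\frac1p$. If
$d=2$ and $\frac1p<r<\frac12$, the result for $\bH^r_p$ matches the upper bound
of \cite{TU}, so that $\sigma_m(\bH^r_p)\asymp m^{-r}(\ln m)^{r+1}$. We make no
claim of sharpness in the other cases with $r\leq\frac12$.
\end{remark}

\section{The lower bound in dimension two}
\label{plane}

For $d=2$ the remainder $R$ is too large to be controlled by $\|u_a\|_2$ alone.
We shall instead confine all Fourier coefficients of $u_a$ to shorter and
shorter intervals, discarding vectors $a$ at each step. The intervals from one
step provide the control of $R$ in the next.

Here $D=(n-1)2^{n-2}$ and $E\leq\varepsilon n2^{n/2}$. The set $Q$ is divided
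equally among the blocks $s^{(j)}:=(j,n-j)$, $1\leq j<n$. For exceptional $a$
let $m_s$ be the number of frequencies of $u_a$ in $\rho(s)$. Then
\begin{equation*}
\sum_{j=1}^{n-1}\sum_{s}m_s\big(1+\|s-s^{(j)}\|_\infty\big)^{-2}
\ll\sum_sm_s\ll n2^n.
\end{equation*}
Hence the inner sum is at most $C_02^n$ for all $j$ in a set $\mathcal{J}$ of
at least $(n-1)/2$ indices, where $C_0\geq1$ is absolute. We sort the
exceptional vectors into at most $2^n$ classes according to $\mathcal{J}$, and
fix one class $\mathcal{A}_0$. Put
\begin{equation*}
\ell(s):=1+\min_{j\in\mathcal{J}}\|s-s^{(j)}\|_\infty,\qquad
s\in\mathbb{N}_0^2.
\end{equation*}
For all $a\in\mathcal{A}_0$ and all $s,s'$ we have
\begin{equation}\label{ell}
m_s\leq C_02^n\ell(s)^2,\qquad\big||s|-n\big|\leq2\ell(s),\qquad
|\ell(s)-\ell(s')|\leq\|s-s'\|_\infty.
\end{equation}

\begin{defi}
A set $\mathcal{A}\subset\mathcal{A}_0$ is $\Delta$-narrow if there are real
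numbers $z_k$ such that
\begin{equation*}
|\hat u_a(k)-z_k|\leq\Delta\,\ell(s)^{17}\qquad
\text{for all }a\in\mathcal{A},\ s\in\mathbb{N}_0^2,\ k\in\rho(s)\cap\Z^2_*.
\end{equation*}
\end{defi}

\begin{lemma}\label{lemNarrow}
Let $\varepsilon$ be sufficiently small and $\Delta\geq\frac12$. Every
$\Delta$-narrow set $\mathcal{A}$ has a $\frac34\Delta$-narrow subset with at
least $\exp\big(-C(\varepsilon/\Delta)^{1/4}D\big)\#\mathcal{A}$ elements.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemNarrow}]
Put $\delta:=(\varepsilon/\Delta)^{1/2}$; we may assume $\delta\leq\frac15$.
Let $\mathcal{V}$ be the set of differences $u_a-u_{a'}$ with
$a,a'\in\mathcal{A}$.

\emph{Step 1: coefficients in a rectangle.} For $v\in\mathcal{V}$ and
$b\in\mathbb{N}_0^2$ we claim that
\begin{equation}\label{box}
\Big(\sum_{s\leq b}\sum_{k\in\rho(s)}|\hat v(k)|^{\frac43}\Big)^{\frac34}
\ll\Delta2^{\frac{3n}4}\ell(b)^{20},
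\end{equation}
where $s\leq b$ is meant coordinatewise. The frequency $0$ is harmless, since
$|\hat v(0)|\leq2E\ll2^{3n/4}$. There are at most $i+1$ indices $s\leq b$ with
$|s|=|b|-i$. By \eqref{ell} each has $\ell(s)\leq\ell(b)+i$ and
$\#\rho(s)\leq2^{n+2\ell(b)-i}$. So $v$ has
$\ll2^n(\ell(b)+i)^22^{-(i-2\ell(b))_+}$ frequencies in $\rho(s)$, with
coefficients of modulus at most $2\Delta(\ell(b)+i)^{17}$ for $k\neq0$. Summing
over $i$, we bound the double sum by
$C\Delta^{4/3}2^n\ell(b)^{68/3+4}$. This is \eqref{box}.

\emph{Step 2: shattered sets.} Let $\Omega_{\nu,l}$ be the part of $\Z^2_*$
lying in the blocks with $|s|=\nu$ and $\ell(s)=l$. It is empty unless
$|\nu-n|\leq2l$, and in that case
\begin{equation}\label{size}
\nu+1\leq4ln,\qquad\#\Omega_{\nu,l}\leq16^ln2^n.
\end{equation}
For $a\in\mathcal{A}$ and $k\in\Omega_{\nu,l}$ let $\pi_a(k)$ be the sign of
$\hat u_a(k)-z_k$ if this number has modulus greater than
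$\frac12\Delta l^{17}$, and let $\pi_a(k):=0$ otherwise. We show that every set
$S\subset\Omega_{\nu,l}$ shattered by these maps satisfies
\begin{equation}\label{shatter}
\#S\leq C_1\delta\,l^{-5}n2^n
\end{equation}
with an absolute constant $C_1\geq1$.

Let $S_j:=S\cap\rho(j,\nu-j)$, $0\leq j\leq\nu$. Some $a$ realises on $S$ the
signs of the $z_k$ (with $+1$ if $z_k=0$), and then $\hat u_a(k)\neq0$ on $S$.
So $\#S_j\leq C_02^nl^2$ by \eqref{ell}. Define $h$ by \eqref{field} with
\begin{equation*}
\lambda:=\frac{\beta^2}{C_02^nl^2},\qquad\beta:=\delta\,l^{-11}.
\end{equation*}
Then $h=\sum_jh_j$, where the $h_j$ correspond to the sets $S_j$ and are
independent. The covariance kernel $\cK_j$ of $h_j$ has nonnegative Fourier
coefficients. Each of them is at most $\beta^22^{-n}$, and their sum is at most
$\beta^2$.

Let $t\geq0$. The coefficients of $\cK_j\cK_{j+t}$ have sum at most $\beta^4$,
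and each is at most $\beta^42^{-n}$. A representation $k=k'+k''$ with
$k'\in\rho(j,\nu-j)$ and $k''\in\rho(j+t,\nu-j-t)$ is determined by $k'_1$ and
$k''_2$. So there are at most $2^{\nu-t}\leq2^{n+2l-t}$ representations, and
each coefficient is also at most $\beta^42^{-n+2l-t}$. Therefore
\begin{equation}\label{pair}
\|\cK_j\cK_{j+t}\|_2^2\leq\beta^82^{-n}2^{-(t-2l)_+}.
\end{equation}

The exponential \eqref{wick} is the product of the exponentials of the $h_i$.
Hence $R=\sum_{q\geq2}\sum_{j,t}R_{j,t,q}$, where
\begin{equation*}
R_{j,t,q}:=\sum_{\substack{q_j+\dots+q_{j+t}=q\\q_j\geq1,\ q_{j+t}\geq1}}
\ \prod_{i=j}^{j+t}\frac{{:}h_i^{q_i}{:}}{q_i!}.
\end{equation*}
The covariance kernel of $R_{j,t,q}$ is the same sum with ${:}h_i^{q_i}{:}$
replaced by $\cK_i^{q_i}$. Every term contains the factor $\cK_j\cK_{j+t}$, and
$|\cK_i|\leq\beta^2$. So this kernel is bounded in modulus by
\begin{equation*}
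|\cK_j\cK_{j+t}|\,\frac{(\beta^2(t+1))^{q-2}}{(q-2)!}
\leq|\cK_j\cK_{j+t}|\,4^{2-q}\exp\big(4\beta^2(t+1)\big).
\end{equation*}
From \eqref{hyper} and \eqref{pair} we obtain
\begin{equation}\label{piece}
\Ex\|\hat R_{j,t,q}\|_4\ll\Big(\frac34\Big)^{\frac q2}\beta^22^{-\frac n4}
2^{-\frac14(t-2l)_+}\exp\big(2\beta^2(t+1)\big).
\end{equation}

The spectrum of $R_{j,t,q}$ lies in the blocks $s\leq b:=(j+t+q,\nu-j+q)$. If
$R_{j,t,q}\neq0$, then $S_j\neq\emptyset$, and so $\ell(b)\leq l+t+q$. We
combine \eqref{box} and \eqref{piece} by H\"older's inequality and sum over $q$
and over the at most $4ln$ values of $j$. Since $\beta^2\leq1/(25l)$, this gives
\begin{align*}
\Ex\max_{v\in\mathcal{V}}\Big|\int vR\,\Big|
&\ll\Delta\beta^2n2^{\frac n2}\,l\sum_{t\geq0}(l+t)^{20}
2^{-\frac14(t-2l)_+}\exp\Big(\frac{2t}{25l}\Big)\\
&\ll\Delta\beta^2n2^{\frac n2}l^{22}.
\end{align*}
Differences of polynomials which realise opposite sign patterns on $S$ satisfy
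the hypothesis of Lemma~\ref{lemTest} with $S'=S$ and $w=\Delta l^{17}$. Thus
\begin{equation*}
\beta2^{-\frac n2}\Delta l^{16}\,\#S\ll
n2^{\frac n2}\big(\varepsilon+\Delta\beta^2l^{22}\big)
=2\Delta\delta^2n2^{\frac n2},
\end{equation*}
which is \eqref{shatter}.

\emph{Step 3: shortening the intervals.} Apply Lemma~\ref{lemVC} on
$\Omega_{\nu,l}$ with $M=16^ln2^n$ and $\theta=C_1\delta l^{-5}16^{-l}$. This is
justified by \eqref{size} and \eqref{shatter}, and $\theta\leq1$ for small
$\varepsilon$. For each $l$ there are at most $4l+1$ values of $\nu$. So the
logarithms of the lengths of all the lists add up to
\begin{equation*}
\ll n2^n\sum_{l\geq1}\delta\,l^{-4}\Big(l+\ln\frac1\delta\Big)^2
\ll\delta^{\frac12}D.
\end{equation*}
Consequently there is one sign vector $(\zeta_k)_{k\in\Z^2_*}$ such that
$\pi_a(k)\neq-\zeta_k$ for all $k$, for a proportion at least
$\exp(-C\delta^{1/2}D)$ of the vectors $a\in\mathcal{A}$. For these $a$ and for
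$k\in\Omega_{\nu,l}$,
\begin{equation*}
-\tfrac12\Delta l^{17}\leq\zeta_k(\hat u_a(k)-z_k)\leq\Delta l^{17}.
\end{equation*}
They form a $\frac34\Delta$-narrow set with the centres
$z_k+\frac14\zeta_k\Delta l^{17}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3} for $d=2$]
The set $\mathcal{A}_0$ is $\frac12(\frac43)^i$-narrow for some large $i$, with
$z_k=0$. Apply Lemma~\ref{lemNarrow} $i$ times. The exponents form a geometric
progression, so we obtain a $\frac12$-narrow set $\mathcal{A}$ with
\begin{equation*}
\#\mathcal{A}_0\leq\exp(C\varepsilon^{1/4}D)\,\#\mathcal{A}.
\end{equation*}
Let $Q'$ be the part of $Q$ in the blocks $s^{(j)}$, $j\in\mathcal{J}$. Then
$\#Q'\geq D/2$, and $\ell=1$ on these blocks. For $k\in Q'$ all the numbers
$\hat u_a(k)$, $a\in\mathcal{A}$, lie in one interval of length $1$, which
contains at most one of $\pm1$. By \eqref{ua}, every $a\in\mathcal{A}$ differs
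on $Q'$ from one fixed sign vector in at most $\varepsilon D$ places. Hence
$\#\mathcal{A}\leq2^{D/2}(e/\varepsilon)^{\varepsilon D}$. Taking all sets
$\mathcal{J}$ into account, we find at most
\begin{equation*}
2^n\exp(C\varepsilon^{1/4}D)\,2^{D/2}(e/\varepsilon)^{\varepsilon D}
\end{equation*}
exceptional vectors. For small $\varepsilon$ and large $n$ this is less than
$2^{3D/4}$.
\end{proof}

\end{document}
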